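\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Fine's non-degeneracy theorem for
Poincar\'e--Einstein four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fine proved that an oriented Poincar\'e--Einstein 4-manifold is
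non-degenerate when its curvature operator is negative definite on self-dual
2-forms. We deduce this from the non-negativity of a sum of four squares and
an integration by parts. The argument treats all symmetric 2-tensors at once,
with no condition on trace or divergence and no decomposition into
irreducible pieces.
\end{abstract}

\section{Introduction}\label{introduction}

Let $M$ be the interior of a compact 4-manifold with boundary $\overline M$,
and let $\rho$ be a defining function for the boundary. A metric $g$ on $M$
is \emph{Poincar\'e--Einstein} if $\Ric(g)=-3g$ and $\rho^2g$ is the
restriction of a smooth metric on $\overline M$. It is \emph{non-degenerate}
if the linearised Einstein operator in Bianchi gauge, $L_g$, has no kernel in
$L^2$ (see Definition~\ref{def-non-degenerate}).

This condition matters because of the work of Graham--Lee \cite{Graham-Lee},
Biquard \cite{Biquard} and Lee \cite{Lee}: when it holds, every small
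perturbation of the conformal structure on the boundary is again filled by a
Poincar\'e--Einstein metric. Non-positive sectional curvature is sufficient
for non-degeneracy \cite{Biquard,Lee}. Fine found a criterion which sees only
half of the curvature. On an oriented Einstein 4-manifold the curvature
operator is the sum of two blocks $\Rm_\pm$, acting on the bundles
$\Lambda^\pm$ of self-dual and anti-self-dual 2-forms. Our purpose is to give
a short proof of his result.

\begin{theorem}[Fine \cite{Fine}]\label{main-result}
Let $(M,g)$ be an oriented Poincar\'e--Einstein 4-manifold. Suppose that one
of the two operators $\Rm_+$, $\Rm_-$ is negative definite throughout $M$.
Then $g$ is non-degenerate.
\end{theorem}

Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $\Rm_+$ at a point
and $J_1,J_2,J_3$ the complex structures given by its eigenvectors. We show
that every compactly supported symmetric 2-tensor $h$ satisfies
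\begin{equation}\label{headline}
\int_M\langle L_gh,h\rangle
\;\geq\;
-\frac14\int_M\sum_{a=1}^3\lambda_a\,|J_ah+hJ_a|^2 .
\end{equation}
No non-zero matrix anticommutes with all three $J_a$, so the theorem follows
by using a cut-off function. Before giving the details we compare this with
earlier arguments.

\begin{remarks}
~\begin{enumerate}
\item
The proof in \cite{Fine} builds on the compact case, due to Fine, Krasnov and
Singer \cite{FKS}. It converts $h$ into a deformation of a definite
$\mathrm{SO}(3)$-connection, and puts that deformation in a special gauge by
inverting a degenerate elliptic operator with the $0$-calculus. Here we work
with $h$ itself and solve no auxiliary equation.

\item
The closest earlier work is that of Biquard and Rollin
\cite{Biquard-Rollin}. They proved that $L_g=\diff_-\diff_-^*-\Rm_+$ on
trace-free tensors, viewed as sections of $\Lambda^-\otimes\Lambda^+$ (we use
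the orientation convention of \cite[\S1]{Biquard-Ozuch}). They applied this
to metrics with half of the Weyl tensor vanishing but, with their separate
argument for the trace, it also yields Theorem~\ref{main-result}. Recently
Artacho \cite{Artacho} obtained the corresponding lower bound on compact
manifolds from a parallel spin$^h$ spinor. So for trace-free $h$ the
estimate~\eqref{headline} is known, in different notation.

Our contribution is a more elementary route to it. Both of those arguments
restrict to trace-free tensors, pass through the isomorphism
$S^2_0T^*M\cong\Lambda^+\otimes\Lambda^-$, and must identify how curvature
acts under that isomorphism. They also call on a Weitzenb\"ock formula for
bundle-valued 2-forms or for twisted spinors. None of these steps is needed
below, where the differential part of the proof is the single
calculation~\eqref{calculation}.

\item
That calculation is modelled on Koiso's Bochner argument \cite{Koiso}, which
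one recovers by deleting the volume form from the tensor $P$
in~\eqref{P-definition}. Including the volume form is an idea borrowed from
Yang--Mills theory, where it underlies the Weitzenb\"ock formula for
$\diff_A^*\oplus\diff_A^+$ on 1-forms (see \cite{Freed-Uhlenbeck}). A closely
related tensor arises from Clifford multiplication in \cite{Artacho}.
\end{enumerate}
\end{remarks}

In \S\ref{background} we fix conventions and state the textbook facts we use.
The proof occupies \S\ref{the-proof}.

\section{Background and conventions}\label{background}

Throughout, $(M,g)$ is an oriented 4-manifold with $\Ric(g)=-3g$. We take
components in an oriented orthonormal frame and sum over repeated frame
indices. The squared norm of a tensor is the sum of the squares of its
components, and 2-tensors are multiplied as matrices. Integrals are taken
against the Riemannian volume form. The sign of the curvature tensor is such
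that $\Ric_{jl}=R_{ijil}$, so that the Ricci identity for a 2-tensor is
\begin{equation}\label{Ricci-identity}
(\nabla_i\nabla_j-\nabla_j\nabla_i)h_{lm}=R_{ijlp}h_{pm}+R_{ijmp}h_{lp}.
\end{equation}

\subsection{The linearised Einstein operator}

Let $D_g$ be the derivative at $g$ of
$\tilde g\mapsto\Ric(\tilde g)+3\tilde g$. Put
$(\Div h)_j=-\nabla_ih_{ij}$ and let $B_gh=\Div h+\frac12\diff\tr h$ be the
Bianchi operator. By definition, $L_g=D_g+\Div^*\circ B_g$. The standard
formula for the variation of the Ricci tensor \cite[1.174, (1.180a)]{Besse}
says that
\begin{equation}\label{L-formula}
(L_gh)_{km}=\tfrac12(\nabla^*\nabla h)_{km}-R_{klmp}h_{lp}.
\end{equation}

\begin{definition}\label{def-non-degenerate}
The metric $g$ is \emph{non-degenerate} if the only symmetric 2-tensor
$h\in L^2$ with $L_gh=0$ is $h=0$.
\end{definition}

This is the definition used in \cite{Fine}. Any such $h$ is smooth on $M$, by
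interior elliptic regularity.

\subsection{Curvature in dimension four}

The curvature operator is $\Rm(\omega)_{ij}=\frac12R_{ijkl}\omega_{kl}$.
Because $g$ is Einstein, it preserves $\Lambda^+$ and $\Lambda^-$. Each block
$\Rm_\pm$ has trace equal to a quarter of the scalar curvature, that is,
to~$-3$ (see \cite[\S1.H]{Besse}). We write
$R_{ijkl}=R^+_{ijkl}+R^-_{ijkl}$ for the corresponding splitting of the
curvature tensor.

At a given point, choose an orthogonal basis $J_1,J_2,J_3$ of $\Lambda^+$
with $\Rm_+(J_a)=\lambda_aJ_a$ and $|J_a|^2=4$. (We never differentiate the
$J_a$, so the choice need not be continuous.) Under matrix multiplication
$\Lambda^+$ is a copy of the imaginary quaternions. Hence each $J_a$ is an
orthogonal matrix and $J_3=\pm J_1J_2$. In this basis,
\begin{equation}\label{R-plus}
R^+_{ijkl}=\frac12\sum_a\lambda_a(J_a)_{ij}(J_a)_{kl},
\qquad
\lambda_1+\lambda_2+\lambda_3=-3 .
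\end{equation}
Contracting gives $R^+_{ijil}=-\frac32\delta_{jl}$. Since
$R_{ijil}=-3\delta_{jl}$, we also have
\begin{equation}\label{half-Ricci}
R^-_{ijil}=-\tfrac32\,\delta_{jl}.
\end{equation}

\section{The proof of Theorem~\ref{main-result}}\label{the-proof}

We first prove two facts about $4\times4$ matrices. The first gives a lower
bound for $L_g$ by a quadratic form $Q$, and the second shows that $Q$ is
positive when $\Rm_+<0$.

\subsection{Two sums of squares}

Write $\epsilon_{ijkl}$ for the volume form and set
\begin{equation}\label{P-definition}
P_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}-\epsilon_{ijkl}.
\end{equation}
This tensor is parallel and is skew in $i,j$. For a 2-form $\omega$ we have
$P_{ijkl}\omega_{ij}=2(\omega-*\omega)_{kl}$, which is four times the
anti-self-dual part of $\omega$. In particular,
\begin{equation}\label{P-on-R}
P_{ijkl}R_{ijpq}=4R^-_{klpq}.
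\end{equation}

\begin{lemma}\label{four-squares}
Every real $4\times4$ matrix $A$ satisfies
$|A|^2+P_{ijkl}A_{ik}A_{jl}\geq0$.
\end{lemma}

\begin{proof}
Put $b_{ij}=A_{ij}-A_{ji}$. Then
\begin{align*}
|A|^2+P_{ijkl}A_{ik}A_{jl}
&=(\tr A)^2+\left(|A|^2-A_{ij}A_{ji}\right)+\epsilon_{ikjl}A_{ik}A_{jl}\\
&=(\tr A)^2+\sum_{i<j}b_{ij}^2
  +2\left(b_{12}b_{34}+b_{13}b_{42}+b_{14}b_{23}\right)\\
&=(\tr A)^2+(b_{12}+b_{34})^2+(b_{13}+b_{42})^2+(b_{14}+b_{23})^2 .
\qedhere
\end{align*}
\end{proof}

Next, define a quadratic form on symmetric 2-tensors by
\[
Q(h)=3|h|^2-2R^+_{klmp}h_{km}h_{lp}.
\]

\begin{lemma}\label{Q-positive}
We have $Q(h)=-\frac12\sum_a\lambda_a|J_ah+hJ_a|^2$. The form $Q$ is positive
definite at every point where $\Rm_+<0$.
\end{lemma}

\begin{proof}
By the two equations in~\eqref{R-plus},
\[
Q(h)=-\sum_a\lambda_a\left(|h|^2+\langle J_ah,hJ_a\rangle\right).
\]
This is the stated formula, because $|J_ah|=|hJ_a|=|h|$. If all the
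$\lambda_a$ are negative then $Q(h)\geq0$, and equality forces $h$ to
anticommute with each $J_a$. But a matrix which anticommutes with $J_1$ and
$J_2$ commutes with $J_3=\pm J_1J_2$. So equality gives $J_3h=0$, and hence
$h=0$.
\end{proof}

\subsection{Integration by parts}

In view of Lemma~\ref{Q-positive}, the next result is the
estimate~\eqref{headline}.

\begin{proposition}\label{estimate}
For every smooth, compactly supported symmetric 2-tensor $h$,
\[
2\int_M\langle L_gh,h\rangle\geq\int_MQ(h).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{four-squares} to $A_{ik}=\nabla_ih_{km}$ for each $m$, sum
over $m$ and integrate. This gives the first line of
\begin{equation}\label{calculation}
\begin{aligned}
\int_M|\nabla h|^2
&\geq-\int_MP_{ijkl}\,\nabla_ih_{km}\,\nabla_jh_{lm}\\
&=\frac12\int_Mh_{km}\,P_{ijkl}\,(\nabla_i\nabla_j-\nabla_j\nabla_i)h_{lm}\\
&=2\int_Mh_{km}\left(R^-_{kllp}h_{pm}+R^-_{klmp}h_{lp}\right)\\
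&=\int_M\left(3|h|^2+2R^-_{klmp}h_{km}h_{lp}\right).
\end{aligned}
\end{equation}
The second line is integration by parts, using that $P$ is parallel and skew
in $i,j$. The third follows from~\eqref{Ricci-identity} and~\eqref{P-on-R}.
The fourth uses $R^-_{kllp}=\frac32\delta_{kp}$, which
is~\eqref{half-Ricci}.

Now subtract $2\int_MR_{klmp}h_{km}h_{lp}$ from both sides.
By~\eqref{L-formula}, the left-hand side becomes
$2\int_M\langle L_gh,h\rangle$. On the right the $R^-$ terms cancel, leaving
$\int_MQ(h)$.
\end{proof}

\subsection{Deducing non-degeneracy}

\begin{proof}[Proof of Theorem~\ref{main-result}]
Changing the orientation exchanges $\Rm_+$ and $\Rm_-$, so we may assume that
$\Rm_+<0$. Let $h\in L^2$ solve $L_gh=0$ and let $\chi$ be a smooth function
with compact support in $M$. The product rule gives
\[
|\nabla(\chi h)|^2
=\langle\nabla h,\nabla(\chi^2h)\rangle+|\diff\chi|^2|h|^2 .
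\]
Combining this with~\eqref{L-formula} and Proposition~\ref{estimate}, applied
to $\chi h$, we obtain
\begin{equation}\label{cut-off}
\begin{aligned}
\int_M\chi^2Q(h)
&\leq2\int_M\langle L_g(\chi h),\chi h\rangle\\
&=2\int_M\langle L_gh,\chi^2h\rangle+\int_M|\diff\chi|^2|h|^2
=\int_M|\diff\chi|^2|h|^2 .
\end{aligned}
\end{equation}

Fix $f\in C^\infty_c(\R)$ with $f(0)=1$ and, for $t>0$, take
$\chi=f(t\log\rho)$. This has compact support in $M$ and tends to $1$
pointwise as $t\to0$. The function
$|\diff\log\rho|_g=|\diff\rho|_{\rho^2g}$ is bounded, since $\overline M$ is
compact, so $|\diff\chi|\leq Ct$ with $C$ independent of $t$. The right-hand
side of~\eqref{cut-off} is therefore at most $C^2t^2\|h\|^2_{L^2}$. By
Lemma~\ref{Q-positive}, $Q$ is positive definite at every point. Letting
$t\to0$, Fatou's lemma gives $\int_MQ(h)=0$, and so $h=0$.
\end{proof}

\begin{remarks}
The same proof gives slightly more.
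\begin{enumerate}
\item
The conformal compactification was used only to produce cut-off functions
with small gradient, and these exist on any complete manifold. So $L_g$ has
no $L^2$-kernel on any complete oriented Einstein 4-manifold with $\Rm_+<0$.
When $M$ is compact, Lemma~\ref{Q-positive} and Proposition~\ref{estimate}
say directly that $L_g$ is positive, which recovers the stability theorem of
\cite{Artacho} and hence the rigidity theorem of \cite{FKS}.

\item
For a connected Poincar\'e--Einstein 4-manifold (with non-empty boundary) it
is enough to assume $\Rm_+\leq0$. In this case $Q\geq0$, and the proof still
gives $Q(h)=0$. The sectional curvatures of $g$ tend to $-1$ at infinity
\cite{Graham-Lee}, so $\Rm_+\to-\Id$ and $h$ vanishes near the boundary. By
Aronszajn's theorem \cite{Aronszajn}, a solution of a Laplace-type equation
on a connected manifold is zero if it vanishes on a non-empty open set. Hence
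$h=0$.
\end{enumerate}
\end{remarks}

\end{document}
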